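\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cb}{\mathcal B}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\begin{document}
\title[Composition semigroups and time averages]{Semigroups of composition operators and their time averages on mixed norm spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ar\'evalo, Contreras and Rodr\'iguez-Piazza proved that the largest subspace of $H(p,\infty,\alpha)$ on which a semigroup of composition operators is strongly continuous either equals $H(p,0,\alpha)$ or contains a copy of $\ell_\infty$, and they determined which case occurs. We give a short proof of this theorem. To find $\ell_\infty$, we interpolate on a sparse sequence along which the infinitesimal generator is $O(1-|z|)$, and then average over a short interval of time. The same construction serves for interior and boundary Denjoy--Wolff points. We cover all $0<p\le\infty$ and $\alpha>0$.
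\end{abstract}
\maketitle

\section{Introduction}

Let $(\varphi_t)_{t\ge0}$ be a {\sl semigroup of analytic functions} on the unit disk $\D$. This means that the $\varphi_t$ are analytic self-maps of $\D$, that $\varphi_0$ is the identity, that $\varphi_{t+s}=\varphi_t\circ\varphi_s$, and that $\varphi_t\to\varphi_0$ locally uniformly as $t\to0$. The composition operators $C_tf=f\circ\varphi_t$ then form a semigroup as well. If they act on a space $X$ of analytic functions, their {\sl maximal subspace of strong continuity} is
$$
[\varphi_t,X]=\Bigl\{f\in X:\lim_{t\to0^+}\|C_tf-f\|_X=0\Bigr\}.
$$
It is all of $X$ for the Hardy and Bergman spaces, by work of Berkson and Porta \cite{BP} and of Siskakis \cite{Sis}. In non-separable spaces it depends on the semigroup. See \cite{BCDMS}, \cite{BCDMPS} and \cite{CD} for BMOA and the Bloch space, and \cite{BCHMP} for weighted spaces with the supremum norm.

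For $0<p\le\infty$, let $M_p(r,f)$ denote the $L^p$ mean of $f$ over the circle $|z|=r$, taken with respect to normalized arc length. Given $\alpha>0$, the {\sl mixed norm space} $H(p,\infty,\alpha)$ is formed by the analytic functions on $\D$ with
$$
\|f\|_{p,\infty,\alpha}=\sup_{0\le r<1}(1-r)^\alpha M_p(r,f)<\infty .
$$
Those for which $(1-r)^\alpha M_p(r,f)\to0$ as $r\to1$ form the subspace $H(p,0,\alpha)$.

The main result of Ar\'evalo, Contreras and Rodr\'iguez-Piazza \cite[Theorems 16 and 17]{ACR} is a dichotomy. If the Denjoy--Wolff point $b$ of the semigroup lies in $\D$ and its associated symbol $\gamma$ is in the little Bloch space, then
$$
[\varphi_t,H(p,\infty,\alpha)]=H(p,0,\alpha).
$$
In every other case the maximal subspace contains a copy of $\ell_\infty$, and so is not separable. Their proof needs two constructions. For $b\in\D$, a result of \cite{BCDMPS} describes the maximal subspace through an integral operator $T_\gamma$, and a lacunary series of Fej\'er kernels shows that $T_\gamma$ fixes a copy of $\ell_\infty$ unless $\gamma$ is a little Bloch function. For $b$ on the unit circle $\T$, they build a second copy of $\ell_\infty$. They place it in the maximal subspace by an approximation argument involving fractional powers of a factor of the infinitesimal generator $G$.

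The closest later work known to us is that of Chalmoukis and Moreno \cite[Theorem 1.4]{CM}, which develops the method of Chalmoukis and Daskalogiannis \cite{CD}. On a different scale of spaces, which includes the case $p=\infty$ above, they show that the maximal subspace is the closure of the polynomials exactly when $(1-|z|^2)/G(z)\to0$ as $|z|\to1$. They also work with $T_\gamma$, and have to deal with the possibility that it is unbounded.

Our proof replaces these constructions by one observation. The average of $C_tf$ over $0\le t\le\tau$ always belongs to the maximal subspace when $p\ge1$. If $\tau$ is small, averaging hardly changes the normalized values of $f$ on a sequence $(a_n)$ with $G(a_n)=O(1-|a_n|)$. Therefore a copy of $\ell_\infty$ obtained by interpolation on $(a_n)$ survives averaging. Only the size of $G$ at the points $a_n$ enters, so the position of $b$ is irrelevant and $T_\gamma$ is not needed.

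Sections 2 and 3 contain the classical facts we use and an elementary interpolation lemma. No result of \cite{ACR} is assumed. In Section 4 we state the theorem and prove it for $p\ge1$, together with the fact that the maximal subspace is proper \cite[Theorem 14]{ACR}. The proofs of these results in \cite{ACR} use Banach space arguments, but their statements do not restrict $p$. We therefore supply in Section 5 the additional arguments needed for $0<p<1$.

Throughout, $p$ and $\alpha$ are fixed, $1/\infty=0$, and we abbreviate
$$
X=H(p,\infty,\alpha),\qquad X_0=H(p,0,\alpha),\qquad Y=[\varphi_t,X],\qquad \beta=\alpha+\frac1p .
$$
We write $\|\cdot\|$ for $\|\cdot\|_{p,\infty,\alpha}$, and $C$ for positive constants that depend only on $p$ and $\alpha$.

\section{Background on semigroups and their averages}

We assume that $(\varphi_t)$ is non-trivial, that is, some $\varphi_t$ is not the identity. By \cite{BP}, there is an analytic function $G\not\equiv0$ on $\D$, the {\sl infinitesimal generator}, such that
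\begin{equation}\label{flow}
\frac{\partial\varphi_t(z)}{\partial t}=G(\varphi_t(z))=G(z)\varphi_t'(z).
\end{equation}
It has the form $G(z)=(\overline bz-1)(z-b)P(z)$, where $b\in\overline\D$ is the {\sl Denjoy--Wolff point} and $P$ is analytic and zero-free with $\operatorname{Re}P\ge0$. When $b\in\D$, the {\sl associated symbol} of \cite{BCDMPS} is
$$
\gamma(z)=\int_b^z\frac{\zeta-b}{G(\zeta)}\,d\zeta .
$$
An analytic function $g$ is in the Bloch space $\cb$ if $(1-|z|^2)g'(z)$ is bounded, and in the little Bloch space $\cb_0$ if this quantity tends to $0$ as $|z|\to1$.

As in \cite{CM}, it is convenient to work with a single condition on $G$, namely
\begin{equation}\label{V}
\lim_{|z|\to1}\frac{|G(z)|}{1-|z|^2}=\infty. \tag{V}
\end{equation}
{\sl Condition \eqref{V} holds if and only if $b\in\D$ and $\gamma\in\cb_0$.} Indeed, if $b\in\D$, then $|G\gamma'|=|z-b|$ is bounded above and away from zero near $\T$. If $b\in\T$, the Herglotz formula gives $P(z)=O(1/(1-|z|))$. Hence $|G(rb)|=(1-r)^2|P(rb)|=O(1-r)$, and \eqref{V} fails.

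For $f$ analytic on $\D$ and $\tau>0$, define the analytic function
$$
A_\tau f(z)=\frac1\tau\int_0^\tau f(\varphi_t(z))\,dt .
$$
The last expression in \eqref{flow} gives $\frac{\partial}{\partial t}C_tf=G\cdot(C_tf)'$, a form of the flow equation that is also used in \cite{AO}. The factor $G$ does not depend on $t$, so integration yields the identity on which our proof rests:
\begin{equation}\label{key}
C_\tau f-f=\tau\,G\cdot(A_\tau f)' .
\end{equation}

\section{Mixed norm spaces and sparse sequences}

With $\kappa=\min\{1,p\}$, both $M_p(r,\cdot)^\kappa$ and $\|\cdot\|^\kappa$ are subadditive, and $X$ is complete. We quote three classical results.

\begin{thmx}\label{classical}
Let $0<p\le\infty$ and $\alpha>0$, and let $f$ be analytic on $\D$.
\begin{enumerate}
\item[(i)] {\rm(Subordination, \cite[Section 2.6]{Dur}.)} If $\psi$ is analytic on $\D$ and $|\psi|<R<1$, then
$$
\sup_{r<1}M_p(r,f\circ\psi)\le\left(\frac{R+|\psi(0)|}{R-|\psi(0)|}\right)^{1/p}M_p(R,f).
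$$
\item[(ii)] {\rm(\cite[Proposition 7.1.3]{JVA}.)} $H(p,0,\alpha)$ is the closure of the polynomials in $H(p,\infty,\alpha)$.
\item[(iii)] {\rm(Hardy and Littlewood, \cite[Theorem 5.5]{Dur}.)} For $q\in\{0,\infty\}$, we have $f\in H(p,q,\alpha)$ if and only if $f'\in H(p,q,\alpha+1)$.
\end{enumerate}
\end{thmx}

In (iii), the case $q=0$ follows from the case $q=\infty$ by the closed graph theorem and (ii). The next lemma is standard too (compare \cite{Sis}, \cite{Ar} and \cite{ACR}), and we include its proof.

\begin{lemma}\label{basic}
For $f\in X$ and $z\in\D$,
\begin{equation}\label{growth}
(1-|z|^2)^\beta|f(z)|+(1-|z|^2)^{\beta+1}|f'(z)|\le C\|f\|.
\end{equation}
There are $t_0,M>0$ such that $\|C_tf\|\le M\|f\|$ for all $f\in X$ and $0\le t\le2t_0$. Finally, $Y$ is closed and contains $X_0$.
\end{lemma}

\begin{proof}
The bound for $f(z)$ follows from Theorem \ref{classical}(i), with $\psi$ the constant $z$ and $R=(1+|z|)/2$. Cauchy's estimate on the disk of center $z$ and radius $(1-|z|)/2$ then gives the bound for $f'(z)$.

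Choose $t_0$ so that $|\varphi_t(0)|\le1/3$ for $t\le2t_0$. For these $t$, the Schwarz--Pick lemma gives $|\varphi_t(rz)|\le(3r+1)/(3+r)<(1+r)/2$. Applying Theorem \ref{classical}(i) to $\psi(z)=\varphi_t(rz)$, we get
$$
M_p(r,C_tf)\le5^{1/p}M_p\bigl(\tfrac{1+r}2,f\bigr).
$$
So we may take $M=5^{1/p}2^\alpha$, and this uniform bound makes $Y$ closed. If $f$ is a polynomial, the functions $C_tf-f$ are uniformly bounded and tend to $0$ locally uniformly as $t\to0$. Since $\alpha>0$, they tend to $0$ in $X$. Thus $X_0\subseteq Y$ by Theorem \ref{classical}(ii).
\end{proof}

We now interpolate with the usual test functions of these spaces (see \cite{Ar}),
$$
k_a(z)=\frac{(1-|a|^2)^\beta}{(1-\overline az)^{2\beta}},\qquad a\in\D .
$$
The argument is the familiar one by diagonal dominance, which also underlies the lacunary constructions of \cite{ACR}. Given a sequence $(a_n)$ in $\D$, put
$$
Ef=\bigl((1-|a_n|^2)^\beta f(a_n)\bigr)_n,\qquad \Phi c=\sum_nc_nk_{a_n}.
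$$
By \eqref{growth}, the operator $E\colon X\to\ell_\infty$ is bounded.

\begin{lemma}\label{interp}
Every sequence in $\D$ whose moduli tend to $1$ has a subsequence $(a_n)$ for which $\Phi\colon\ell_\infty\to X$ is bounded and
$$
\|E\Phi c-c\|_\infty\le\tfrac12\|c\|_\infty,\qquad c\in\ell_\infty .
$$
\end{lemma}

\begin{proof}
For $r,s\in[0,1)$ we have $1-rs\ge\max\{1-r,1-s\}$, and so
\begin{equation}\label{mu}
\mu(r,s):=\frac{(1-r^2)(1-s^2)}{(1-rs)^2}\le4\min\left\{\frac{1-r}{1-s},\frac{1-s}{1-r}\right\}.
\end{equation}
On the circle $|z|=r$ we have $|1-\overline az|^{-2\beta}\le(1-|a|r)^{-2\alpha}|1-\overline az|^{-2/p}$, and the mean of $|1-\overline az|^{-2}$ is $(1-|a|^2r^2)^{-1}\le(1-|a|^2)^{-1}$. This gives the first of the estimates
$$
(1-r)^\alpha M_p(r,k_a)\le\mu(r,|a|)^\alpha,\qquad (1-|z|^2)^\beta|k_a(z)|\le\mu(|z|,|a|)^\beta ,
$$
and the second is immediate.

Fix $\eta\in(0,1)$ with $2\sum_{j\ge1}(4\eta^j)^\beta\le1/2$, and choose the subsequence so that $1-|a_{n+1}|\le\eta(1-|a_n|)$. Then the series $\Phi c$ converges locally uniformly. By \eqref{mu}, the sum $\sum_n\mu(r,|a_n|)^{\alpha\kappa}$ is dominated by two geometric series, and is at most $2\cdot4^{\alpha\kappa}/(1-\eta^{\alpha\kappa})$ for every $r$. Hence $\Phi$ is bounded, by the first estimate. Since $(1-|a|^2)^\beta k_a(a)=1$, the second estimate gives
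\[
|(E\Phi c)_m-c_m|\le\|c\|_\infty\sum_{n\ne m}\bigl(4\eta^{|n-m|}\bigr)^\beta\le\tfrac12\|c\|_\infty .\qedhere
\]
\end{proof}

Although we shall not need it, this lemma already yields the main result of \cite{ACR} on the integral operator $T_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta$, which is Theorem 8 there.

\begin{cor}
If $g\in\cb\setminus\cb_0$, then $T_g$ fixes a copy of $\ell_\infty$ in $X$ and a copy of $c_0$ in $X_0$.
\end{cor}

\begin{proof}
Since $g\in\cb$, Theorem \ref{classical}(iii) and the closed graph theorem show that $T_g$ is bounded on $X$ and on $X_0$. Apply Lemma \ref{interp} to a sequence with $|a_n|\to1$ and $(1-|a_n|^2)|g'(a_n)|\ge\varepsilon>0$. By \eqref{growth},
$$
C\|T_g\Phi c\|\ge\varepsilon\|E\Phi c\|_\infty\ge\tfrac\varepsilon2\|c\|_\infty .
$$
So $T_g\Phi$ is an isomorphic embedding. Moreover $\Phi(c_0)\subseteq X_0$, because each $k_a$ is bounded.
\end{proof}

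\section{Semigroups of composition operators on $H(p,\infty,\alpha)$}

We can now prove the theorem of Ar\'evalo, Contreras and Rodr\'iguez-Piazza.

\begin{thm}\label{main}
Let $0<p\le\infty$ and $\alpha>0$, and let $(\varphi_t)$ be a non-trivial semigroup of analytic functions with Denjoy--Wolff point $b$.
\begin{enumerate}
\item[(a)] If $b\in\D$ and $\gamma\in\cb_0$, then $[\varphi_t,H(p,\infty,\alpha)]=H(p,0,\alpha)$.
\item[(b)] If $b\in\D$ and $\gamma\notin\cb_0$, or if $b\in\T$, then $[\varphi_t,H(p,\infty,\alpha)]$ has a subspace isomorphic to $\ell_\infty$. In particular, it is non-separable and differs from $H(p,0,\alpha)$.
\item[(c)] In all cases, $H(p,0,\alpha)\subseteq[\varphi_t,H(p,\infty,\alpha)]\subsetneq H(p,\infty,\alpha)$.
\end{enumerate}
\end{thm}

In the rest of this section $1\le p\le\infty$. We first record the classical smoothing property of time averages. In another form, it is behind the description of the maximal subspace in \cite[Theorem 1]{BCDMPS}.

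\begin{lemma}\label{average}
If $f\in X$ and $0<\tau\le t_0$, then $\|A_\tau f\|\le M\|f\|$ and $A_\tau f\in Y$. If $f\in Y$, then $\|A_\tau f-f\|\to0$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Minkowski's integral inequality, applied on each circle, gives $\|A_\tau f\|\le M\|f\|$ and $\|A_\tau f-f\|\le\sup_{t\le\tau}\|C_tf-f\|$. For $0<s\le\tau$ we have, pointwise,
$$
C_sA_\tau f-A_\tau f=\frac1\tau\int_\tau^{\tau+s}C_tf\,dt-\frac1\tau\int_0^sC_tf\,dt .
$$
The norm of this function is at most $2Ms\|f\|/\tau$, which tends to $0$ with $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $p\ge1$]
(a) This part is essentially the argument of \cite{ACR}, written with $A_\tau$ in place of $T_\gamma$. Here \eqref{V} holds. Let $f\in Y$ and $0<\tau\le t_0$. By \eqref{key}, as $r\to1$,
$$
(1-r)^{\alpha+1}M_p\bigl(r,(A_\tau f)'\bigr)\le\frac{\|C_\tau f-f\|}{\tau}\,\max_{|z|=r}\frac{1-r}{|G(z)|}\longrightarrow0 .
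$$
So $A_\tau f\in X_0$ by Theorem \ref{classical}(iii), and letting $\tau\to0$ we obtain $f\in X_0$. The inclusion $X_0\subseteq Y$ is in Lemma \ref{basic}.

\smallskip
(b) Here \eqref{V} fails, so there are $K>0$ and points $a_n$ with
$$
|a_n|\to1,\qquad |G(a_n)|\le K(1-|a_n|^2).
$$
Pass to a subsequence as in Lemma \ref{interp}. For $f\in X$ and $0<t\le t_0$, \eqref{key} and \eqref{growth} give
$$
(1-|a_n|^2)^\beta|C_tf(a_n)-f(a_n)|\le Kt\,(1-|a_n|^2)^{\beta+1}|(A_tf)'(a_n)|\le CKMt\,\|f\| .
$$
Averaging over $0<t\le\tau$, we get $\|EA_\tau f-Ef\|_\infty\le CKM\tau\|f\|$. Fix $\tau\in(0,t_0]$ with $CKM\tau\|\Phi\|\le1/4$, and set $S=A_\tau\Phi$. By Lemma \ref{average}, $S$ is a bounded operator from $\ell_\infty$ into $Y$. Moreover,
\begin{equation}\label{almost}
\|ESc-c\|_\infty\le\|EA_\tau\Phi c-E\Phi c\|_\infty+\|E\Phi c-c\|_\infty\le\tfrac34\|c\|_\infty .
\end{equation}
Hence $\frac14\|c\|_\infty\le\|ESc\|_\infty\le C\|Sc\|$, and $S$ is an isomorphic embedding.

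\smallskip
(c) It remains to see that $Y\ne X$. By the maximum principle, there are $\varepsilon>0$ and points $z_n$ with $|z_n|\to1$ and $|G(z_n)|\ge\varepsilon$. For $f\in Y$ and $0<\tau\le t_0$, \eqref{key} and \eqref{growth} give
$$
(1-|z_n|^2)^{\beta+1}|f'(z_n)|\le C\|f-A_\tau f\|+\frac{C(1-|z_n|^2)}{\tau\varepsilon}\,\|C_\tau f-f\| .
$$
Letting first $n\to\infty$ and then $\tau\to0$, we find that
\begin{equation}\label{vanish}
(1-|z_n|^2)^{\beta+1}f'(z_n)\to0\qquad\text{for every } f\in Y.
\end{equation}
Now apply Lemma \ref{interp} in $H(p,\infty,\alpha+1)$ with $c=(1,1,\dots)$. It provides a function $g$ in that space with $(1-|z_n|^2)^{\beta+1}|g(z_n)|\ge1/2$ along a subsequence. A primitive of $g$ belongs to $X$ by Theorem \ref{classical}(iii), and by \eqref{vanish} it does not belong to $Y$.
\end{proof}

\section{Semigroups of composition operators when $0<p<1$}

For $p<1$, Minkowski's inequality is no longer available to prove Lemma \ref{average}. Parts (b) and (c) reduce to the case already proved, while (a) requires a local argument.

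\begin{proof}[Proof of Theorem \ref{main}{\rm(b)} and {\rm(c)} for $p<1$]
(b) Take an integer $m\ge1/p$ and let $Z=H(mp,\infty,\alpha/m)$, whose growth exponent is $\beta/m$. By H\"older's inequality,
$$
\|f_1\cdots f_m\|\le\|f_1\|_Z\cdots\|f_m\|_Z .
$$
Since $C_t$ is multiplicative, it follows that a product of $m$ elements of $[\varphi_t,Z]$ lies in $Y$. Let $(a_n)$ and $S\colon\ell_\infty\to[\varphi_t,Z]$ be the sequence and the operator constructed in Section 4 for $Z$, and put $F=S(1,1,\dots)$. Then $c\mapsto F^{m-1}Sc$ is a bounded linear operator from $\ell_\infty$ into $Y$. By \eqref{almost}, we have $(1-|a_n|^2)^{\beta/m}|F(a_n)|\ge1/4$ for every $n$. Using \eqref{growth}, and \eqref{almost} once more, we conclude that
$$
C\|F^{m-1}Sc\|\ge\sup_n(1-|a_n|^2)^\beta\bigl|F(a_n)^{m-1}Sc(a_n)\bigr|\ge4^{-m}\|c\|_\infty .
$$

(c) By \eqref{growth}, $Y\subseteq[\varphi_t,H(\infty,\infty,\beta)]$. So \eqref{vanish} follows from the case $p=\infty$, and the argument after \eqref{vanish} is valid for every $p$.
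\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)} for $p<1$]
For $g\in X$, let $g^*(z)$ be the maximum of $|g(w)|$ over $|w-z|\le(1-|z|)/4$. Given $r<1$, let $u$ be the harmonic function on $|w|<(1+r)/2$ with boundary values $|g|^p$. By subharmonicity and Harnack's inequality, $g^*(z)^p\le3u(z)$ for $|z|=r$. Hence
\begin{equation}\label{star}
M_p^p(r,g^*)\le3u(0)=3M_p^p\bigl(\tfrac{1+r}2,g\bigr)\le C(1-r)^{-\alpha p}\|g\|^p .
\end{equation}

Assume \eqref{V}, let $f\in Y$, and write $g_t=C_tf-f$. Fix $0<\delta\le1/8$ and $0<\tau\le t_0$. If $r=|z|$ is close enough to $1$, then $|G|\ge(1-r)/\tau$ on the disk $\Delta=\{\zeta:|\zeta-z|<\delta(1-r)\}$. The trajectory of $z$ must leave $\Delta$ by time $\tau$. Otherwise \eqref{flow} and Cauchy's theorem would give
$$
\tau=\int_0^\tau\frac{\partial_t\varphi_t(z)}{G(\varphi_t(z))}\,dt=\left|\int_{[z,\varphi_\tau(z)]}\frac{d\zeta}{G(\zeta)}\right|\le\delta\tau .
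$$
So there is $s\le\tau$ such that $w=\varphi_s(z)$ satisfies $|w-z|=\delta(1-r)$. Cauchy's estimates for the Taylor coefficients of $f$ at $z$ yield
$$
\delta(1-r)|f'(z)|\le|f(w)-f(z)|+f^*(z)\sum_{k\ge2}(4\delta)^k\le|f(w)-f(z)|+32\,\delta^2f^*(z).
$$

The time $s$ depends on $z$. We remove it by the device used in approximation theory to compare a modulus of continuity with its averaged version. For every $t$ we have $f(w)-f(z)=g_{t+s}(z)-g_t(w)$. Taking $p$-th powers of the moduli and averaging over $0\le t\le\tau$, we obtain
$$
|f(w)-f(z)|^p\le\frac2\tau\int_0^{2\tau}g_t^*(z)^p\,dt .
$$
Therefore, for all $r$ close to $1$ and all $|z|=r$,
$$
(1-r)^p|f'(z)|^p\le\frac{2}{\tau\delta^p}\int_0^{2\tau}g_t^*(z)^p\,dt+(32\,\delta)^pf^*(z)^p .
$$
Integrating over the circle and using \eqref{star}, we get
$$
\limsup_{r\to1}\,(1-r)^{(\alpha+1)p}M_p^p(r,f')\le C\delta^{-p}\sup_{t\le2\tau}\|g_t\|^p+C\delta^p\|f\|^p .
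$$
Since $f\in Y$, the right-hand side tends to $0$ when we let first $\tau\to0$ and then $\delta\to0$. Thus $f'\in H(p,0,\alpha+1)$, and $f\in X_0$ by Theorem \ref{classical}(iii). Together with Lemma \ref{basic}, this gives $Y=X_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} I. Ar\'evalo, A characterization of the inclusions between mixed norm spaces, \textit{J. Math. Anal. Appl.} \textbf{429} (2015), 942--955.

\bibitem{ACR} I. Ar\'evalo, M. D. Contreras and L. Rodr\'iguez-Piazza, Semigroups of composition operators and integral operators on mixed norm spaces, arXiv:1610.08784 (2016). Results are numbered as in this version.

\bibitem{AO} I. Ar\'evalo and M. Oliva, Semigroups of weighted composition operators in spaces of analytic functions, arXiv:1706.09001 (2017).

\bibitem{BCHMP} M. Basallote, M. D. Contreras, C. Hern\'andez-Mancera, M. J. Mart\'in and P. J. Pa\'ul, Volterra operators and semigroups in weighted Banach spaces of analytic functions, \textit{Collect. Math.} \textbf{65} (2014), 233--249.

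\bibitem{BP} E. Berkson and H. Porta, Semigroups of analytic functions and composition operators, \textit{Michigan Math. J.} \textbf{25} (1978), 101--115.

\bibitem{BCDMPS} O. Blasco, M. D. Contreras, S. D\'iaz-Madrigal, J. Mart\'inez, M. Papadimitrakis and A. G. Siskakis, Semigroups of composition operators and integral operators in spaces of analytic functions, \textit{Ann. Acad. Sci. Fenn. Math.} \textbf{38} (2013), 67--89.

\bibitem{BCDMS} O. Blasco, M. D. Contreras, S. D\'iaz-Madrigal, J. Mart\'inez and A. G. Siskakis, Semigroups of composition operators in BMOA and the extension of a theorem of Sarason, \textit{Integral Equations Operator Theory} \textbf{61} (2008), 45--62.

\bibitem{CD} N. Chalmoukis and V. Daskalogiannis, Holomorphic semigroups and Sarason's characterization of vanishing mean oscillation, \textit{Rev. Mat. Iberoam.} \textbf{39} (2023), 321--340.

\bibitem{CM} N. Chalmoukis and \'A. M. Moreno, Maximal subspaces of strong continuity for composition semigroups, arXiv:2603.01996 (2026).

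\bibitem{Dur} P. L. Duren, \textit{Theory of $H^p$ Spaces}, Dover, Mineola, New York, 2000.

\bibitem{JVA} M. Jevti\'c, D. Vukoti\'c and M. Arsenovi\'c, \textit{Taylor Coefficients and Coefficient Multipliers of Hardy and Bergman-Type Spaces}, RSME Springer Series, Vol.~2, Springer, Cham, 2016.

\bibitem{Sis} A. G. Siskakis, Semigroups of composition operators in Bergman spaces, \textit{Bull. Austral. Math. Soc.} \textbf{35} (1987), 397--406.

\end{thebibliography}

\end{document}
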